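\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cj}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\bf #1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp uniform growth bound for periodic NLS]
{The sharp uniform bound on the growth of higher Sobolev norms for periodic NLS}
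\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the defocusing nonlinear Schr\"odinger equation on the circle with nonlinearity $|u|^{2p}u$, $p\ge2$, we prove
\[
\|u(t)\|_{H^s}\le K\|u_0\|_{H^s}+C(1+|t|)^{\frac12(s-1)}
\]
for all real $s>1$ and $K>1$, where $C$ depends on $u_0$ only through its $H^1$-norm. This rate was known for integers $s$ not divisible by $3$. We then show that it is optimal: for every $p\ge2$, $s>1$ and $K$, it is attained at each large time $t$ by a datum, depending on $t$, in a fixed ball of $H^1$. The examples move a definite amount of energy across an arbitrarily large ratio of frequencies, through resonances created by a standing wave.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\begin{cases}
iu_t+u_{xx}=F(u):=|u|^{2p}u,\\
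u|_{t=0}=u_0\in H^s(\T),
\end{cases}
\qquad \T=\R/2\pi\Z,
\end{equation}
with $p\in\mathbb N$ and $s>1$.\footnote{Complex conjugation turns \eqref{NLS} into the equation as written in \cite{CKO}. We set $\jb{f,g}=\fint f\bar g$, $u_n=\jb{u,e^{inx}}$, $\jb n=(1+n^2)^{1/2}$ and $\|u\|_{H^s}^2=\sum\jb n^{2s}|u_n|^2$.}
The mass and the Hamiltonian,
\[
\int_\T|u|^2\qquad\text{and}\qquad \frac12\int_\T|u_x|^2+\frac1{2p+2}\int_\T|u|^{2p+2},
\]
are conserved. Hence solutions are global and bounded in $H^1$. When $p=1$ the equation is integrable, and the $H^s$-norm is bounded as well \cite{KST}. For $p\ge2$, we ask how fast it can grow.

Polynomial bounds for equations of this type go back to Bourgain \cite{B2} and Staffilani \cite{St}. Using the upside-down $I$-method of \cite{CKSTT1}, Sohinger \cite{So} bounded the $H^s$-norm of solutions to \eqref{NLS} by $(1+|t|)^{2s+}$. Normal form reductions lead to estimates of the form
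\begin{equation}\label{old}
\|u(t)\|_{H^s}\lesssim(1+|t|)^{\alpha(s-1)+}.
\end{equation}
Bourgain \cite{B3} obtained $\alpha=\frac12$ for $p=2$. Colliander, Kwon and Oh \cite{CKO} combined the two techniques and obtained $\alpha=1$ for $p\ge3$ (and $\alpha=\frac49$ for $p=1$, without using integrability).

The best result known to us is due to Berti, Planchon, Tzvetkov and Visciglia \cite[Theorem 1.2]{BPTV}. For $p\ge2$ and \emph{integer} $s$, they proved
\begin{equation}\label{BPTV}
\|u(t)\|_{H^s}\le C\|u_0\|_{H^s}+C|t|^{\frac12(s-1)+\eps},
\end{equation}
with $C$ uniform on bounded sets of $H^1$, and with $\eps=0$ allowed if $s$ is not a multiple of $3$.

We determine the best possible rate in such an estimate. Our first result removes both the loss and the restrictions on $s$.

\begin{theorem}\label{thm1}
Let $p\in\mathbb N$, $s>1$, $K>1$ and $R>0$. There is $C=C(p,s,K,R)$ such that every solution to \eqref{NLS} with $\|u_0\|_{H^1}\le R$ satisfies
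\begin{equation}\label{upper}
\|u(t)\|_{H^s}\le K\|u_0\|_{H^s}+C(1+|t|)^{\frac12(s-1)},\qquad t\in\R.
\end{equation}
\end{theorem}

Our second result, which takes up most of the paper, is the matching lower bound.

\begin{theorem}\label{thm2}
Let $p\ge2$. There is $R_0=R_0(p)$ with the following property. Given $s>1$ and $K>1$, there is $c>0$ such that, for every sufficiently large $t$, some smooth solution to \eqref{NLS} with $\|u_0\|_{H^1}\le R_0$ satisfies
\begin{equation}\label{lower}
\|u(t)\|_{H^s}\ge K\|u_0\|_{H^s}+c\,t^{\frac12(s-1)}.
\end{equation}
\end{theorem}

Thus, for all $p\ge2$, $s>1$, $K>1$ and $R\ge R_0$,
\[
\sup_{u_0\in H^s,\ \|u_0\|_{H^1}\le R}\Big(\|u(t)\|_{H^s}-K\|u_0\|_{H^s}\Big)\sim t^{\frac12(s-1)}
\qquad\text{as }t\to\infty,
\]
where $\sim$ means that each side is at most a constant times the other.

\begin{remark}
Theorem \ref{thm2} shows in particular that the $H^s$-norm can be amplified by an arbitrarily large factor at bounded energy. For the cubic equation on $\T^2$, such amplification was proved in \cite{CKSTT2}, even from small $H^s$ data. For the quintic equation on $\T$, periodic exchanges of energy were found by Gr\'ebert and Thomann \cite{GT}. We do not know of an earlier proof of unbounded amplification at bounded energy for \eqref{NLS}.
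\end{remark}

\begin{remark}
The datum in Theorem \ref{thm2} depends on $t$ and is large in $H^s$. The theorem excludes any slower rate in \eqref{BPTV} or \eqref{upper}. It does not produce an unbounded orbit, and it leaves open whether \eqref{old} holds for some $\alpha<\frac12$ with a constant depending arbitrarily on $u_0$.
\end{remark}

The proof of Theorem \ref{thm1} is short. We apply one normal form step to an energy supported on the frequencies $|n|>N$. The multiplier estimate is a truncated version of a lemma of Bourgain \cite[p.~1355]{B3}, and four factors are placed in $L^4$, as in \cite{BPTV}. We let the threshold between resonant and non-resonant terms depend on the frequencies, and this avoids any loss.

For Theorem \ref{thm2}, we perturb a standing wave by waves of frequency $\sim N$ and amplitude $\sim N^{-1}$. For a suitable standing wave, three such waves merge resonantly into a fourth on the time scale $N^2$. In the resulting resonant system, we make one mode climb in frequency by absorbing many pairs of lower modes. One member of each pair is kept in a reservoir and released only when it is needed.

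The general scheme (a generic finite set of frequencies, a finite-dimensional system, and an approximation argument) is that of \cite{CKSTT2}. A background with a tuned temporal frequency also drives the cascades recently constructed by Chen \cite{Chen} for the cubic equation on $\T^2$. Our reservoirs imitate two devices from quantum optics, Raman coupling and photon echoes.

In Section \ref{SEC:2} we prove Theorem \ref{thm1}. In Section \ref{SEC:3} we derive the resonant system and show that it approximates \eqref{NLS}. In Section \ref{SEC:4} we construct the transfer of energy and prove Theorem \ref{thm2}.

\section{Upside-down $I$-method: Theorem \ref{thm1}}\label{SEC:2}

In this section, implicit constants depend only on $p$, $s$ and $R$. The conservation laws, the tame product estimate and Gronwall's inequality give
\begin{equation}\label{local}
\|u(t)\|_{H^1}+\|F(u(t))\|_{H^1}\lesssim1,\qquad
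\|u(t)\|_{H^s}+\|F(u(t))\|_{H^s}\lesssim\|u(t_0)\|_{H^s}
\end{equation}
whenever $|t-t_0|\le1$. For $N\ge1$, let
\[
\eta(y)=(y-N^2)_+^s,\qquad E_N(u)=\sum_n\eta(n^2)|u_n|^2.
\]

\subsection{Estimate on the multiplier}

Let $d=2p+2$. For $\bar n\in\Z^d$ with $n_1-n_2+\dots-n_d=0$, set
\[
\Omega(\bar n)=\sum_j(-1)^{j+1}n_j^2,\qquad \Psi(\bar n)=\sum_j(-1)^{j+1}\eta(n_j^2).
\]
Let $n_1^*\ge n_2^*\ge\cdots$ be the numbers $|n_j|$ in decreasing order. Note that $n_2^*\sim n_1^*$, and that $\Psi=0$ unless $n_1^*>N$.

\begin{lemma}\label{LEM:symbol}
We have $|\Psi|\lesssim N^{-2}(n_1^*n_2^*)^s\big(|\Omega|+n_3^*n_4^*\big)$.
\end{lemma}

\begin{proof}
Write $x\ge y\ge z$ for $n_1^*,n_2^*,n_3^*$. We first claim that
\begin{equation}\label{third}
z^2\lesssim|\Omega|+n_3^*n_4^*.
\end{equation}
We may assume $n_4^*<\eps z$ for a small $\eps=\eps(p)$. The linear constraint then forces $x=y+z+O(\eps z)$, so $x^2-y^2-z^2\ge z^2$. Every other combination $\pm x^2\pm y^2\pm z^2$ also has modulus at least $z^2$. Hence $|\Omega|\ge z^2/2$, which proves \eqref{third}.

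If the two largest frequencies enter $\Omega$ with opposite signs, their contribution to $|\Psi|$ is at most $sx^{2s-2}(x^2-y^2)\lesssim x^{2s-2}(|\Omega|+z^2)$. If the signs agree, then $x^2\lesssim|\Omega|+z^2$, and the same bound holds. The remaining terms are $O(z^{2s})$. Finally, $x^{2s-2}\lesssim N^{-2}(xy)^s$ when $x>N$.
\end{proof}

\subsection{Almost conservation}

\begin{proposition}\label{PROP:almost}
If $|t-t_0|\le1$, then
\[
|E_N(u(t))-E_N(u(t_0))|\lesssim N^{-2}\|u(t_0)\|_{H^s}^2.
\]
\end{proposition}

\begin{proof}
Take $t_0=0$, and let $I$ be the interval between $0$ and $t$. For a multiplier $M$, write
\[
\Lambda(M)=\sum_{n_1-n_2+\dots-n_d=0}M(\bar n)\,u_{n_1}\bar u_{n_2}\cdots\bar u_{n_d}.
\]
By symmetrization, $\frac d{dt}E_N(u)=\frac i{p+1}\Lambda(\Psi)$. Decompose $\Psi=\Psi_0+\Omega M$, where $\Psi_0$ is supported on $|\Omega|\le n_3^*n_4^*$ and $M$ on the complement. By Lemma \ref{LEM:symbol},
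\begin{equation}\label{mult}
|M|\lesssim N^{-2}(n_1^*n_2^*)^s,\qquad |\Psi_0|\lesssim N^{-2}(n_1^*n_2^*)^sn_3^*n_4^*.
\end{equation}
Since also $|\Psi|\lesssim(n_1^*n_2^*)^s$, all these sums converge absolutely for $u\in H^s$.

\step{Non-resonant part.}
We have $i\Lambda(\Omega M)=-\frac d{dt}\Lambda(M)+\Lambda'$, where $\Lambda'$ is the sum of the $d$ expressions obtained from $\Lambda(M)$ by replacing one factor $u$ by $-iF(u)$. Place the two highest frequencies in $\ell^2$ and the others in $\ell^1$, using $\sum|f_n|\lesssim\|f\|_{H^1}$. Then \eqref{local} and \eqref{mult} give $|\Lambda(M)|+|\Lambda'|\lesssim N^{-2}\|u_0\|_{H^s}^2$ on $I$. Thus $\int_I\Lambda(\Omega M)$ obeys the desired bound.

\step{Resonant part.}
Let $\|f\|_{X^{\sigma,b}}=\|e^{-it\partial_x^2}f\|_{H^b_tH^\sigma_x}$. We use Bourgain's estimate \cite{B1}
\[
\|f\|_{L^4(\R\times\T)}\lesssim\|f\|_{X^{0,3/8}},
\]
together with the elementary bound $\|f\|_{L^\infty}\lesssim\|f\|_{X^{1,1}}$.

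Extend $e^{-it\partial_x^2}u$ continuously by constants outside $[-1,1]$, and multiply by a smooth cutoff. By \eqref{local}, this gives $\tilde u$, equal to $u$ on $I$, with $\|\tilde u\|_{X^{1,1}}\lesssim1$ and $\|\tilde u\|_{X^{s,1}}\lesssim\|u_0\|_{H^s}$. Multiplication by $\mathbf 1_I$ is bounded on $X^{s,3/8}$, uniformly in $I$, because $\frac38<\frac12$.

Split the sum according to the order of the $|n_j|$, and attach $\mathbf 1_I$ to the factor of highest frequency. Apply Plancherel's theorem in time, replace all space-time Fourier transforms by their moduli, and use \eqref{mult}. H\"older's inequality, with the four highest frequencies in $L^4$ and the rest in $L^\infty$, yields
\[
\Big|\int_I\Lambda(\Psi_0)\Big|\lesssim N^{-2}\|\tilde u\|_{X^{s,3/8}}^2\|\tilde u\|_{X^{1,3/8}}^2\|\tilde u\|_{X^{1,1}}^{d-4}\lesssim N^{-2}\|u_0\|_{H^s}^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

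Let $0<\eps\le1$. Separating $|n|\gg_\eps N$ from $|n|\lesssim_\eps N$, we have
\begin{equation}\label{compare}
E_N(u)\le\|u\|_{H^s}^2\le(1+\eps)E_N(u)+C_\eps N^{2s-2}\|u\|_{H^1}^2.
\end{equation}
Put $Y(t)=E_N(u(t))+N^{2s-2}$. Then $\|u(t)\|_{H^s}^2\lesssim Y(t)$, and iterating Proposition \ref{PROP:almost} gives $Y(t)\le e^{C(1+|t|)/N^2}Y(0)$ for some $C\ge1$. Given $t$, choose $N^2=C(1+|t|)/\eps$. By \eqref{compare},
\[
\|u(t)\|_{H^s}^2\le(1+\eps)e^\eps\|u_0\|_{H^s}^2+C'_\eps(1+|t|)^{s-1}.
\]
Taking $\eps$ so small that $(1+\eps)e^\eps\le K^2$, we obtain \eqref{upper}. \qed

\section{Reduction to a Resonant System}\label{SEC:3}

From now on $p\ge2$, and we consider only solutions that are odd in $x$.

\subsection{The standing wave}

\begin{lemma}\label{LEM:wave}
There are $\omega>0$ and a smooth, real, odd function $\phi$ on $\T$, positive on $(0,\pi)$, such that
\begin{equation}\label{wave}
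-\phi''+\phi^{2p+1}=\omega\phi,\qquad \phi^{2p}<\omega,\qquad (p+1)\fint\phi^{2p}=\omega.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in(0,1)$, let $\varphi$ be the odd periodic solution of $\varphi''+\varphi=\varphi^{2p+1}$ with maximum $a$ and $\varphi'(0)>0$. Let $2\pi\ell$ be its least period. The mean of $\varphi^{2p}$ is continuous in $a$ and tends to $0$ as $a\to0$. It tends to $1$ as $a\to1$, since the orbit then spends most of its period near the saddles $\pm1$. Choose $a$ for which the mean is $1/(p+1)$, and set $\phi(x)=\ell^{1/p}\varphi(\ell x)$ and $\omega=\ell^2$.
\end{proof}

Let $\mathcal E(U)=-U_{xx}-\omega U+F(U)$. We expand
\[
\mathcal E(\phi+w)=\LL w+\sum_{k=2}^{2p+1}F_k(w),\qquad \LL w=-w_{xx}+Vw+G\bar w,
\]
where $F_k$ is homogeneous of degree $k$ in $(w,\bar w)$, and
\[
V=(p+1)\phi^{2p}-\omega,\qquad G=p\phi^{2p}.
\]
The last condition in \eqref{wave} says that $\fint V=0$.

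We have $\LL w=L_+\Re w+iL_-\Im w$ with $L_\pm=-\partial_x^2+V\pm G$. On odd functions, these are Dirichlet operators on $(0,\pi)$. Since $L_-\phi=0$ and $\phi>0$ there, $L_-$ is nonnegative, with kernel spanned by $\phi$. Hence $L_+=L_-+2G$ is positive definite, and $L_+^{-1}$ preserves positivity on $(0,\pi)$.

We need two strict inequalities. Put $q=p(p+1)\phi^{2p-1}$. Since $L_+\phi=2p\phi^{2p+1}<2p\omega\phi$ on $(0,\pi)$, we have $L_+^{-1}\phi>\phi/(2p\omega)$ there. By \eqref{wave},
\begin{equation}\label{twist}
2\jb{q,L_+^{-1}\phi}>1.
\end{equation}
Next, $(p+1)^2-2p^2\le1$ and $\phi^{4p}<\omega^2$, so
\begin{equation}\label{mu}
\mu:=\frac12\fint G^2-\frac14\fint V^2=\frac14\Big(\omega^2-\big((p+1)^2-2p^2\big)\fint\phi^{4p}\Big)>0.
\end{equation}

\subsection{The resonant system}

A quadruple $(a,b,c;d)$ of nonzero real numbers is called \emph{resonant} if
\[
a+b+c=d,\qquad a^2+b^2+c^2=d^2.
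\]
We call $a,b,c$ its inputs and $d$ its output. For sequences $(v_r)_{r\in\Z\setminus\{0\}}$ with $v_{-r}=-v_r$, consider
\begin{equation}\label{RS}
\begin{split}
i\partial_\tau v_r=\mathsf X_r(v):={}&\big(\delta+A\MM-\mu r^{-2}-B|v_r|^2\big)v_r\\
&+\frac g6\sum_{(a,b,c;r)}v_av_bv_c+\frac g2\sum_{(r,b,c;d)}v_d\bar v_b\bar v_c.
\end{split}
\end{equation}
Here $\MM=\sum|v_r|^2$, the sums run over ordered resonant quadruples of integers, and
\[
g=(p+1)p(p-1)\fint\phi^{2p-2}>0,\qquad B=\frac{p^2(p+1)}2\fint\phi^{2p-2}.
\]
The real constant $A$ depends only on $p$. It is determined in the next subsection, and its value plays no role. The parameter $\delta\in\R$ is free.

\begin{proposition}\label{PROP:approx}
Let $\delta\in\R$, and let $v^{(0)}$ be an odd solution of \eqref{RS} on $[0,T]$, supported in a fixed finite set. For every large integer $N$, there is a smooth solution $u$ of \eqref{NLS} such that
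\begin{align}
&\Big\|u_0-\phi-N^{-1}\sum_rv^{(0)}_r(0)e^{iNrx}\Big\|_{H^\sigma}\lesssim_\sigma N^{\sigma-2},&&\sigma\ge0,\label{app1}\\
&|u_{Nr}(t)|=N^{-1}|v^{(0)}_r(t/N^2)|+O(N^{-2}),&&r\ne0,\quad 0\le t\le TN^2.\label{app2}
\end{align}
\end{proposition}

In the rest of this section $h=1/N$. Implicit constants may depend on $v^{(0)}$, $\delta$ and $T$, but not on $N$.

\subsection{An approximate solution}

We use a profile expansion, as in weakly nonlinear geometric optics (see, e.g., \cite{CDS}). Let $U=U(\tau,x,y,\theta)$, and let $\lambda=\lambda(\tau)$ be real. The function
\begin{equation}\label{ansatz}
\exp\Big(-i\omega t-i\int_0^t\lambda(h^2t')\,dt'\Big)\,U(h^2t,x,Nx,N^2t)
\end{equation}
solves \eqref{NLS} provided that
\begin{equation}\label{profile}
\big(h^{-2}D_1+h^{-1}D_2+ih^2\partial_\tau+\lambda\big)U-\mathcal E(U)+i\sigma\phi=0
\end{equation}
holds with $\sigma=0$, where $D_1=i\partial_\theta+\partial_y^2$ and $D_2=2\partial_x\partial_y$.

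We solve \eqref{profile} in formal power series in $h$. The coefficients of $U$ are smooth on $[0,T]\times\T^3$ and odd under $(x,y)\mapsto(-x,-y)$. It is convenient to treat $\sigma=\sigma(\tau)$ as a real unknown, to write $U=\phi+w$, and to impose
\begin{equation}\label{constraint}
2\jb{w,\phi}=\kappa h^2-\jb{w,w}.
\end{equation}
Here the averages are over $\T^3$, and $\kappa\in\R$ will be chosen later. By \eqref{constraint}, $\jb{U,U}$ is independent of $\tau$. Pairing \eqref{profile} with $U$ and taking imaginary parts, we get $\sigma\jb{\phi,U}=0$. So $\sigma=0$ holds automatically for the series constructed below.

Expand in the modes $e^{i(ry-l\theta)}$, on which $D_1=l-r^2$, and write $1=\Pi+\Pi_c+\Pi_n+\Pi_0$, where
\begin{itemize}
\item $\Pi_n$ selects the modes with $l\ne r^2$;
\item $\Pi_0$ selects the mode $r=l=0$;
\item $\Pi$ selects the $x$-averages of the modes with $l=r^2\ne0$;
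\item $\Pi_c$ selects the remaining part of these modes.
\end{itemize}
Then $D_1$ is invertible on the range of $\Pi_n$, and $D_2$ on the range of $\Pi_c$. We identify a sequence $v$ with the function $\sum v_re^{i(ry-r^2\theta)}$ in the range of $\Pi$. Note that
\begin{equation}\label{no3}
\text{a product of two factors $e^{\pm i(r_jy-r_j^2\theta)}$, $r_j\ne0$, never has $l=r^2\ne0$.}
\end{equation}

\step{Solving for the correctors.}
Write $w=hv+W_c+W_n+W_0$ according to this decomposition, and let $\RR=\sum_{k\ge2}F_k(w)-\lambda w-ih^2\partial_\tau w$. Equation \eqref{profile} becomes
\begin{align}
&W_n=h^2D_1^{-1}\Pi_n(\RR+\LL w)-hD_1^{-1}D_2W_n,\label{Wn}\\
&W_c=hD_2^{-1}\Pi_c(\RR+\LL w),\label{Wc}\\
&-\LL W_0+(\lambda+i\sigma)\phi=\Pi_0\RR,\label{W0}\\
&\Pi(\RR+\LL w)=0.\label{Wv}
\end{align}
The real-linear map
\[
(W_0,\lambda+i\sigma)\mapsto\big(-\LL W_0+(\lambda+i\sigma)\phi,\ \jb{W_0,\phi}\big)
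\]
is an isomorphism of $C^\infty_{\rm odd}(\T)\times\mathbb C$, since $L_+>0$ and $\ker L_-$ is spanned by $\phi$. Hence, for given $v$, equations \eqref{constraint} and \eqref{Wn}--\eqref{W0} form a fixed point problem for $(W_c,W_n,W_0,\lambda,\sigma)$ among series divisible by $h^2$. Each iteration gains a power of $h$. There is therefore a unique solution, and its coefficients are polynomial maps of $v$.

\step{The leading terms.}
Let $V_1$ be the primitive of $V$ with mean zero. Using \eqref{no3}, we find from \eqref{Wn} and \eqref{Wc} that
\begin{align*}
W_n&=-h^3G\sum_r\frac{\bar v_r}{2r^2}e^{-i(ry-r^2\theta)}+O(h^4),\\
W_c&=\sum_r\Big[\frac{h^2V_1}{2ir}+\frac{h^3}{4r^2}\Big(V-\frac12V_1^2+\frac12\fint V_1^2\Big)\Big]v_re^{i(ry-r^2\theta)}+O(h^4).
\end{align*}
Since $V$, $VV_1$ and $VV_1^2$ have mean zero, it follows that
\[
(\Pi\LL w)_r=-h^3\mu r^{-2}v_r+O(h^4).
\]
Next, $\Pi_0F_2(v)=q\MM$. Thus $W_0=h^2Z+O(h^3)$ and $\lambda=h^2\lambda_2+O(h^3)$, where
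\[
Z=L_+^{-1}(\lambda_2\phi-\MM q),\qquad 2\jb{Z,\phi}=\kappa-\MM.
\]
By \eqref{no3} again,
\[
\Pi\RR=h^3\Big[\big(2\jb{q,Z}-\lambda_2\big)v+\Pi F_3(v)-i\partial_\tau v\Big]+O(h^4).
\]
The number $2\jb{q,Z}-\lambda_2$ is a real linear combination of $\kappa$ and $\MM$. The coefficient of $\kappa$ is
\[
\frac{2\jb{q,L_+^{-1}\phi}-1}{2\jb{L_+^{-1}\phi,\phi}},
\]
which is nonzero by \eqref{twist}. We choose $\kappa$ so that its contribution equals $\delta$. Finally,
\[
F_3(v)=\phi^{2p-2}\Big[\tbinom{p+1}3(v^3+3v\bar v^2)+p\tbinom{p+1}2v^2\bar v+\tbinom p3\bar v^3\Big],
\]
with $\Pi(\bar v^3)=0$ and $\Pi(v^2\bar v)_r=(2\MM-|v_r|^2)v_r$. The terms $v^3$ and $v\bar v^2$ give the two sums in \eqref{RS}. Let $A$ be the total coefficient of $\MM v_r$. Then \eqref{Wv} reads
\[
i\partial_\tau v=\mathsf X(v)+\sum_{k\ge1}h^k\mathsf Y_k(v),
\]
where the $\mathsf Y_k$ are polynomial maps, independent of $h$, that preserve smoothness. (They may involve derivatives.)

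\step{Solving for $v$.}
Substitute $v=\sum_{k\ge0}h^kv^{(k)}$. For $k\ge1$, we obtain the linear equation
\[
i\partial_\tau v^{(k)}=\mathsf X'(v^{(0)})v^{(k)}+f_k,
\]
where $f_k$ is smooth and determined by $v^{(0)},\dots,v^{(k-1)}$. As $v^{(0)}$ has finite support, $\mathsf X'(v^{(0)})$ is bounded on every polynomially weighted $\ell^2$ space. So there is a smooth solution on $[0,T]$ with $v^{(k)}(0)=0$.

\medskip
Truncate $U$ and $\lambda$ after order $h^{12}$, and let $u^{\rm a}$ be given by \eqref{ansatz}. On $[0,TN^2]$, the function $u^{\rm a}$ is smooth, odd and bounded in $H^1$, and it solves \eqref{NLS} up to an error $O(h^{10})$ in $L^2$. Let $u$ be the exact solution with $u_0=u^{\rm a}(0)$. Then \eqref{app1} holds, and it remains to compare $u$ with $u^{\rm a}$.

\subsection{The linearized operator}

Let $P$ be the orthogonal projection onto the complex orthogonal complement of $\phi$ in $L^2_{\rm odd}$, and let $\XX=(PL^2_{\rm odd})^2$. In terms of $(\zeta,\bar\zeta)\in\XX$, the equation $i\zeta_t=P\LL\zeta$ is governed by
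\[
\mathbf L=\Sigma\mathbf H,\qquad
\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\mathbf H=P\begin{pmatrix}-\partial_x^2+V&G\\G&-\partial_x^2+V\end{pmatrix}P.
\]
The operator $\mathbf H$ is unitarily equivalent to $PL_+P\oplus PL_-P$, so it is positive definite on $\XX$.

\begin{lemma}\label{LEM:spec}
The space $\XX$ has a Riesz basis of eigenvectors $\psi_j$ of $\mathbf L$, with real eigenvalues $\Omega_j$, such that $|\Omega_j|\gtrsim1$ and $\jb{\Sigma\psi_j,\psi_k}=\pm\delta_{jk}$. Let $b_j$ be an integer nearest to $|\Omega_j|^{1/2}$. Then each integer occurs boundedly often among the $b_j$, and, for every $m$,
\[
|\Omega_j|=b_j^2+O(\jb{b_j}^{-1}),\qquad |\widehat\psi_j(k)|\lesssim_m\jb{|k|-b_j}^{-m}.
\]
\end{lemma}

\begin{proof}
Let $\XX^\sigma$ be the Hilbert scale with norms $\|\mathbf H^{\sigma/2}\cdot\|$. Since $\XX^1=\XX\cap H^1$, the involution $\Sigma$ is bounded on $\XX^{\pm1}$. The operator $\mathbf L^{-1}=\mathbf H^{-1}\Sigma$ is compact, injective and self-adjoint on $\XX^1$. Take an orthogonal basis of eigenvectors, normalized by $\|\psi_j\|_{\XX^1}^2=|\Omega_j|$. Then $\jb{\Sigma\psi_j,\psi_k}=\pm\delta_{jk}$. As $\|f\|_{\XX^{-1}}\sim\|\mathbf L^{-1}f\|_{\XX^1}$, we have
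\[
\Big\|\sum c_j\psi_j\Big\|_{\XX^{\pm1}}^2\sim\sum|\Omega_j|^{\pm1}|c_j|^2.
\]
By interpolation, $(\psi_j)$ is a Riesz basis of $\XX$.

Write $\mathbf L=-\Sigma\partial_x^2+\mathbf R$. Here $\mathbf R$ is a sum of smooth multiplications and operators with smooth kernels, so its Fourier matrix is $O(\jb{k-k'}^{-m})$ for all $m$. The two components of $\psi_j$ satisfy
\begin{equation}\label{eig}
(\pm k^2-\Omega_j)\widehat{\psi^\pm_j}(k)=-\widehat{(\mathbf R\psi_j)^\pm}(k).
\end{equation}
For $|k|\ne b_j$, we have $|\pm k^2-\Omega_j|\gtrsim\jb{b_j}\jb{|k|-b_j}$. The decay of $\widehat\psi_j$ follows by induction on $m$.

For large $b_j$, \eqref{eig} also shows that $\psi_j$ lies within $O(1/b_j)$ in $L^2$ of a multiple of $(\sin b_jx,0)$ or of $(0,\sin b_jx)$, according to the sign of $\Omega_j$. With the Riesz property, this bounds the number of repetitions. Finally, take $k=b_j$ in \eqref{eig} and use $\fint V=0$ to obtain the asymptotics of $\Omega_j$.
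\end{proof}

\subsection{Proof of Proposition \ref{PROP:approx}}

\step{Removing the phase.}
As is done for plane waves in \cite{FGL}, write $u=e^{-i\gamma}(\rho\phi+z)$ with $\gamma\in\R$, $\rho>0$ and $z=Pz$. Then
\begin{equation}\label{red}
iz_t=P\mathcal E(\rho\phi+z)-\nu z,
\end{equation}
where, all norms being in $L^2$,
\[
\rho=\frac{(\|u_0\|^2-\|z\|^2)^{1/2}}{\|\phi\|},\qquad
\nu=\dot\gamma-\omega=\frac{\Re\jb{\mathcal E(\rho\phi+z),\phi}}{\rho\|\phi\|^2}.
\]
Since $\|u_0\|^2=\|\phi\|^2+O(h^2)$, the right side of \eqref{red} equals $P\LL z+\mathcal Q(z)+\mathcal S(z)$, where
\[
\mathcal Q(z)=P\Big[F_2(z)-\frac{\|z\|^2}{2\|\phi\|^2}L_+\phi-\frac{\Re\jb{z,L_+\phi}}{\|\phi\|^2}z\Big]
\]
and $\mathcal S$ has $L^2$-Lipschitz constant $O(h^2)$ on the set $\|z\|_{L^\infty}\lesssim h$.

Decompose $u^{\rm a}$ in the same way. Its mass varies by $O(h^8)$ on $[0,TN^2]$, so $z^{\rm a}$ solves \eqref{red} up to $O(h^8)$ in $L^2$. Moreover,
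\begin{equation}\label{za}
z^{\rm a}=h\tilde v+O_{L^\infty}(h^2),\qquad \tilde v=2i\sum_{r>0}v_r^{(0)}(h^2t)e^{-iN^2r^2t}\sin(Nrx).
\end{equation}
The difference $\zeta=z-z^{\rm a}$ vanishes at $t=0$ and is bounded in $H^1$. As long as $\|\zeta\|\le h^4$, the decomposition of $u$ persists, and $\|\zeta\|_{L^\infty}\lesssim h^2$ by interpolation. Therefore
\begin{equation}\label{zeta}
i\zeta_t=P\LL\zeta+h\mathcal Q'(\tilde v)\zeta+O_{L^2}\big(h^2\|\zeta\|+h^8\big).
\end{equation}

\step{Normal form reduction.}
Expand $(\zeta,\bar\zeta)=\sum\zeta_j\psi_j$. In these coordinates, $\mathcal Q'(\tilde v)$ is a finite sum of terms
\[
\chi(h^2t)\,e^{\pm in^2t}\,(\mathsf A_{jk}),\qquad n=Nr\sim N,
\]
with $\chi$ smooth. Each $\mathsf A_{jk}$ is a linear combination of expressions $\fint\varphi f_1f_2f_3$ and $\fint\varphi f_1\fint f_2f_3$. Here $\varphi$ is a fixed smooth function, and the $f_i$ are, in some order, $\sin nx$, a component of $\psi_k$, and a component of $\bar\psi_j$. By Lemma \ref{LEM:spec},
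\begin{equation}\label{Ajk}
|\mathsf A_{jk}|\lesssim_m\jb{d_{jk}}^{-m},\qquad d_{jk}=\min_{\pm,\pm}|n\pm b_j\pm b_k|.
\end{equation}
By Schur's test, the entries with $d_{jk}>N^{1/4}$ form an operator of norm $O(h)$, which we absorb into the error in \eqref{zeta}. For $d_{jk}\le N^{1/4}$, we claim that
\begin{equation}\label{div}
|\Omega_j-\Omega_k\pm n^2|\gtrsim1.
\end{equation}
By symmetry, assume $b_j\le b_k$.

\smallskip\noindent
$\circ$ Case (a): $b_j\ge N^{1/3}$. Order $n,b_j,b_k$ as $m_1\ge m_2\ge m_3$. Then $m_1=m_2+m_3+O(N^{1/4})$, so every combination $\pm m_1^2\pm m_2^2\pm m_3^2$ has modulus at least $m_3^2\ge N^{2/3}$.

\smallskip\noindent
$\circ$ Case (b): $b_j<N^{1/3}$. Then $|\Omega_j|\lesssim N^{2/3}$ and $b_k\sim N$. The number $\pm b_k^2\pm n^2$ either has modulus at least $N$ or vanishes. In the first case \eqref{div} is clear. In the second, its left side is $|\Omega_j|+O(h)\gtrsim1$.

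\smallskip
Now let $\mathsf K_{jk}=\mathsf A_{jk}/(\Omega_j-\Omega_k\pm n^2)$ if $d_{jk}\le N^{1/4}$, and $\mathsf K_{jk}=0$ otherwise. By \eqref{Ajk} and \eqref{div}, $\mathsf K$ is bounded on $\ell^2$ uniformly in $N$. Summing over the finitely many terms above, define
\[
\zeta_j'=\zeta_j+h\sum\chi(h^2t)e^{\pm in^2t}\sum_k\mathsf K_{jk}\zeta_k.
\]
Then $\|\zeta'\|_{\ell^2}\sim\|\zeta\|$, and the terms of order $h$ in \eqref{zeta} cancel:
\[
i\partial_t\zeta_j'=\Omega_j\zeta_j'+O_{\ell^2}\big(h^2\|\zeta'\|_{\ell^2}+h^8\big).
\]
The $\Omega_j$ are real, so Gronwall's inequality gives $\|\zeta\|\lesssim h^6$ for $t\le Th^{-2}$. This closes the bootstrap, and \eqref{app2} follows from \eqref{za}. \qed

\section{Transfer of Energy: Theorem \ref{thm2}}\label{SEC:4}

We now prove that \eqref{RS} can move a fixed amount of energy across any ratio of frequencies.

\begin{proposition}\label{PROP:transfer}
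There is $C_0=C_0(p)$ with the following property. For every $L>1$, there are $\delta\in\R$, $T>0$, $r_*\in\mathbb N$, and an odd solution $v$ of \eqref{RS} on $[0,T]$, supported in a fixed finite set, such that
\[
\sum_rr^2|v_r(0)|^2\le C_0^2,\qquad v_r(0)=0\ \text{ for }|r|>r_*/L,\qquad r_*|v_{r_*}(T)|>\tfrac12.
\]
\end{proposition}

\subsection{Networks}

A \emph{network} is a finite set of vertices, each labelled by a nonzero real number, together with a family of \emph{reactions}. A reaction is a quadruple of distinct vertices whose labels form a resonant quadruple. We require that the network can be built from a single vertex by successively attaching reactions, each consisting of one old vertex and three new ones. Different vertices may have the same label, and we denote a vertex and its label by the same letter.

The \emph{network system} is
\begin{equation}\label{NS}
i\dot v_r=\varpi_rv_r+\frac{\partial}{\partial\bar v_r}\sum_{\text{reactions}}2g\Re(v_av_bv_c\bar v_d),
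\end{equation}
where $r$ runs over the vertices and
\[
\varpi_r=m-\mu r^{-2}-B|v_r|^2,\qquad m=\delta+2A\sum_r|v_r|^2.
\]
A sum $\sum c_r|v_r|^2$ is conserved whenever $c_a+c_b+c_c=c_d$ for each reaction. Taking $c_r=r^2$ shows that solutions are global.

\begin{lemma}\label{LEM:generic}
By an arbitrarily small change of the labels that keeps all reactions resonant, one can arrange the following. The labels are rational and have distinct moduli. Moreover, if $S$ is the set of labels and their negatives, then every resonant quadruple with three entries in $S$ is a reaction, up to an overall sign and the order of the inputs.
\end{lemma}

\begin{proof}
Three nonzero numbers are the inputs, or two inputs and the output, of a resonant quadruple exactly when
\begin{equation}\label{rel}
ab+bc+ca=0\qquad\text{or}\qquad d(a+b)=a^2+ab+b^2,
\end{equation}
respectively. They then determine the fourth entry. By parity, three numbers of equal modulus never satisfy \eqref{rel}. This settles the case of a single vertex.

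The resonant quadruples are the nonzero multiples of
\[
(q_1,q_2,q_3;q_4)(t)=\big(1+t,\ t(1+t),\ -t;\ 1+t+t^2\big),\qquad t\ne0,-1.
\]
Ratios of entries can become unbounded only as $t\to0$, $-1$ or $\infty$. In each of these limits the entries split into two pairs. Within a pair the ratio of moduli tends to $1$, and between the pairs it tends to $0$ or $\infty$. The three limits give all three pairings.

We argue by induction. Suppose that a reaction is attached at an old vertex, in position $i$, whose label $r$ has already been adjusted. The labels of the reaction are $f_l(t)=rq_l(t)/q_i(t)$, and their mutual ratios are nonconstant. It suffices to show that only finitely many $t$ fail. So consider three entries, taken from the old set $S$ and the $\pm f_l$, which satisfy \eqref{rel} identically in $t$. We must show that they belong to a reaction.

If two of them have a constant ratio, then \eqref{rel} forces all their ratios to be constant. In that case either all three are old, and the induction hypothesis applies, or all three equal $\pm f_l$ for a single $l$, which is impossible.

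Otherwise the triple is proportional to $(\pm q_l,\pm q_k,\kappa q_n)$, with $l,k,n$ distinct and $\kappa\ne0$ constant. Take the limit in which $n$ is paired with $l$. The resonant quadruple containing the triple then degenerates, and two of its entries have ratio of moduli tending to $|\kappa|$. Hence $|\kappa|=1$.

It remains to identify the signs and positions, which we do at $t=2$, where $q=(3,6,-2;7)$. Among triples with distinct moduli in $\{2,3,6,7\}$, the relation $\frac1a+\frac1b+\frac1c=0$ holds only for $\pm\{3,6,-2\}$. In the second relation the output has the largest modulus, and the pairs of inputs
\[
(2,3),\quad(2,6),\quad(-3,6),\quad(-2,3),\quad(-2,6),\quad(3,6)
\]
give $d=\frac{19}5,\frac{13}2,9,7,7,7$. Only the last three are admissible, and they belong to the new reaction.
\end{proof}

\subsection{A chain with reservoirs}

Fix $J\in\mathbb N$. We start from the chain of reactions $(x_j,a_j,b_j;x_{j+1})$, $0\le j<J$, where
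\[
x_0=a_j=J^{-1/2},\qquad b_j=-\frac{a_jx_j}{a_j+x_j},\qquad x_{j+1}=x_j+a_j+b_j.
\]
Then $x_j>0$ and $|b_j|<J^{-1/2}$. Also $x_J>1$, because $x_{j+1}^2=x_j^2+a_j^2+b_j^2$. Write $\xi_j,\alpha_j,\beta_j$ for the amplitudes at $x_j,a_j,b_j$.

We wish to couple each $\alpha_j$ linearly to a reservoir $(z_{jk})_{|k|\le Q}$, as in the system
\begin{equation}\label{ES}
\begin{aligned}
i\dot\xi_j&=\varpi_{x_j}\xi_j+g\big(\alpha_{j-1}\beta_{j-1}\xi_{j-1}+\cj{\alpha_j\beta_j}\,\xi_{j+1}\big),\\
i\dot\beta_j&=\varpi_{b_j}\beta_j+g\,\cj{\xi_j\alpha_j}\,\xi_{j+1},\\
i\dot\alpha_j&=(\varpi_{a_j}-\sigma_j)\alpha_j+g\,\cj{\xi_j\beta_j}\,\xi_{j+1}-\eps\sum_{|k|\le Q}z_{jk},\\
i\dot z_{jk}&=\big(m+\omega_{jk}-5B|z_{jk}|^2\big)z_{jk}-\eps\alpha_j.
\end{aligned}
\end{equation}
Terms with indices out of range are omitted. In \eqref{ES}, including inside each $\varpi_r$, we take
\[
m=\delta'-4A\sum_jj|\xi_j|^2.
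\]
The next lemma realizes this system inside a network, at a negligible cost in energy.

\begin{lemma}\label{LEM:coupler}
Fix $Q\in\mathbb N$, $\eps,\sigma_j>0$, $\delta',\omega_{jk}\in\R$, and a solution of \eqref{ES} on $[0,J]$. For each large $\lambda$, one can enlarge the chain to a network, and choose $\delta$ and a solution $v$ of \eqref{NS}, so that the following hold as $\lambda\to\infty$.
\begin{itemize}
\item[\textup{(a)}] On the chain, $v$ has the same initial values as $(\xi,\alpha,\beta)$, and converges to $(\xi,\alpha,\beta)$ uniformly on $[0,J]$.
\item[\textup{(b)}] For each $(j,k)$, there is a vertex with label $a_j+o(1)$ and initial amplitude $z_{jk}(0)$.
\item[\textup{(c)}] All other vertices with $v_r(0)\ne0$ have labels $o(1)$, and together they contribute $o(1)$ to $\sum r^2|v_r(0)|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Constants in this proof may depend on everything except $\lambda$. For each $(j,k)$, attach a reaction $(a_j,e,f;w)$ at $a_j$, and then a reaction $(a',e',f';w)$ at $w$. We suppress the indices $(j,k)$. Set
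\[
\gamma=\Big(\frac{\sigma_j}{2Q+1}\Big)^{1/2},\qquad\gamma'=\frac\eps\gamma,\qquad
\rho_0=\frac{\lambda\gamma}g,\qquad\rho_0'=\frac{\lambda\gamma'}g,
\]
and take the initial values
\[
v_e=v_f=\sqrt{\rho_0},\qquad v_{e'}=v_{f'}=\sqrt{\rho_0'},\qquad v_w=0,\qquad v_{a'}=z_{jk}(0).
\]
Let $\tilde\omega$ be a constant to be fixed below. Since $\mu>0$, the intermediate value theorem lets us choose the parameters $t$ of the two reactions, of size $\sim\lambda^{-1}$, so that
\begin{equation}\label{tune}
\mu(e^{-2}+f^{-2})+2B\rho_0=\lambda^2,\qquad
\mu\big((e')^{-2}+(f')^{-2}\big)+2B\rho_0'=\lambda^2-\tilde\omega.
\end{equation}
Then $e,f,e',f'=O(\lambda^{-1})$ and $w,a'\to a_j$. This gives (b) and (c).

\step{A priori bounds.}
For the rest of the proof, $\xi_j,\alpha_j,\beta_j$ denote amplitudes of $v$. The quantities
\[
\sum_i|\xi_i|^2,\qquad|\beta_j|^2+\sum_{i>j}|\xi_i|^2,\qquad
|\alpha_j|^2+\sum_k\big(|v_w|^2+|v_{a'}|^2\big)+\sum_{i>j}|\xi_i|^2
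\]
are conserved, so all amplitudes appearing in them are $O(1)$. Likewise, $|v_e|^2=|v_f|^2=:\rho$ and $|v_{e'}|^2=|v_{f'}|^2=:\rho'$ satisfy
\begin{equation}\label{rho}
\rho'-\rho_0'=|v_{a'}|^2-|v_{a'}(0)|^2,\qquad \rho-\rho_0=-(\rho'-\rho_0')-|v_w|^2.
\end{equation}
In particular, $g\rho=\lambda\gamma+O(1)$ and $g\rho'=\lambda\gamma'+O(1)$. Finally, $\sum_r|v_r|^2+2\sum_jj|\xi_j|^2+2\sum_{j,k}|v_w|^2$ is conserved. So we can choose $\delta$ such that
\[
m=\delta'-4A\Big(\sum_jj|\xi_j|^2+\sum_{j,k}|v_w|^2\Big).
\]

\step{Elimination of $v_w$.}
Write $v_ev_f=\rho e^{-i\vartheta}$ and $v_{e'}v_{f'}=\rho'e^{-i\vartheta'}$, with $\vartheta(0)=\vartheta'(0)=0$. Put $W=e^{i\vartheta}v_w$ and $z=e^{i(\vartheta-\vartheta')}v_{a'}$. Then $\dot\vartheta=\varpi_e+\varpi_f+2g\Re(W\bar\alpha_j)$, and similarly for $\vartheta'$. By \eqref{tune} and \eqref{rho},
\[
\dot\vartheta=-\lambda^2+O(1),\qquad
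\dot\vartheta'-\dot\vartheta=\tilde\omega-4B\big(|z|^2-|z(0)|^2\big)+O(|W|).
\]
The equations at $w$ and $a'$ become
\begin{align}
i\dot W&=\big(\lambda^2+O(1)\big)W+g(\rho\alpha_j+\rho'z),\label{eqW}\\
i\dot z&=\big(\varpi_{a'}+\dot\vartheta'-\dot\vartheta\big)z+g\rho'W,\label{eqz}
\end{align}
and the equation for $\alpha_j$ acquires the term $g\rho W$ for each $k$.

Let $\|W\|$ be the Euclidean norm over all $(j,k)$. The derivatives of $\alpha_j,z,\rho,\rho'$ are $O(1+\lambda\|W\|)$. Hence
\[
Y:=W+\lambda^{-2}g(\rho\alpha_j+\rho'z)=W+O(\lambda^{-1})
\]
satisfies $i\dot Y=\lambda^2Y+O(\lambda^{-1}+\|Y\|)$. Gronwall's inequality gives $W=O(\lambda^{-1})$.

It follows that $(\xi,\alpha,\beta,z)$ is uniformly Lipschitz on $[0,J]$. By \eqref{eqW},
\[
\lambda W+\gamma\alpha_j+\gamma'z=i\lambda^{-1}\dot W+O(\lambda^{-1})\longrightarrow0
\]
in the sense of distributions. Thus, along any uniformly convergent subsequence, $g\rho W$ and $g\rho'W$ converge weakly to $-\gamma^2\alpha_j-\eps z$ and $-\eps\alpha_j-(\gamma')^2z$. Choose $\tilde\omega$ so that
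\[
\tilde\omega-\mu a_j^{-2}+4B|z_{jk}(0)|^2-(\gamma')^2=\omega_{jk}.
\]
Then the limit solves \eqref{ES}. The Arzel\`a--Ascoli theorem and uniqueness for \eqref{ES} give (a).
\end{proof}

\subsection{Transfer along the chain}

\begin{lemma}\label{LEM:chain}
There is $C_1=C_1(p)$ such that, for every $J$, the parameters in \eqref{ES} can be chosen so that some solution satisfies $|\xi_J(J)|>\frac34$ and, at $\tau=0$,
\[
\xi=(1,0,\dots,0),\qquad\alpha_j=0,\qquad|\beta_j|^2=2,\qquad\sum_k|z_{jk}|^2\le C_1.
\]
\end{lemma}

\begin{proof}
We construct an approximate solution in which the $j$-th reaction takes place during $[j,j+1]$. Until the last step, implicit constants depend only on $p$. Set
\[
\sigma_j=2\delta'-8Aj-\mu\big(x_j^{-2}+a_j^{-2}+b_j^{-2}-x_{j+1}^{-2}\big),
\]
with $\delta'$ so large that every $\sigma_j$ is positive.

\step{The chain.}
Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,\frac13]$ and $\chi=\frac\pi2$ on $[\frac23,\infty)$, and let $\chi_j=\chi(\cdot-j)$. Prescribe $|\beta_j|^2=1+\cos^2\chi_j$ on $[0,J]$. On $[j,j+1]$, prescribe
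\[
|\xi_j|=\cos\chi_j,\qquad|\xi_{j+1}|=\sin\chi_j,\qquad \xi_i=0\ \text{ for all other }i.
\]
These moduli determine $m$, $\varpi_{x_j}$ and $\varpi_{b_j}$. Give $\xi_j$ and $\beta_j$ the phases $e^{-i\Theta_{x_j}}$ and $e^{-i\Theta_{b_j}}$, where $\Theta_r=\int_0^\tau\varpi_r$, and put
\[
\alpha_j=\frac{i\dot\chi_j}{g|\beta_j|}e^{-i\Phi_j},\qquad\Phi_j=\Theta_{x_{j+1}}-\Theta_{x_j}-\Theta_{b_j}.
\]
Direct substitution shows that the first two equations in \eqref{ES} hold exactly. Also $|\xi_J(J)|=1$.

Let $\Xi_j=\int_0^\tau(m-\mu a_j^{-2}-\sigma_j)$, and set $\tilde\alpha_j=e^{i\Xi_j}\alpha_j$ and $\tilde z_{jk}=e^{i\Xi_j}z_{jk}$. The third equation in \eqref{ES} requires
\begin{equation}\label{force}
-\eps\sum_{|k|\le Q}\tilde z_{jk}=f_j:=i\partial_\tau\tilde\alpha_j+B|\alpha_j|^2\tilde\alpha_j-ge^{i\Xi_j}\cj{\xi_j\beta_j}\,\xi_{j+1}.
\end{equation}
On $[j,j+1]$ we have $m=\delta'-4Aj+O(1)$, so our choice of $\sigma_j$ gives $\dot\Xi_j-\dot\Phi_j=O(1)$. Therefore $\tilde\alpha_j$ and $f_j$ are smooth, supported in $(j,j+1)$, and $O(1)$ uniformly in $j$ and $J$.

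\step{The reservoirs.}
Let $\eps^{-2}>J$, $\nu_k=2\pi\eps^2k$ and $\omega_{jk}=-\mu a_j^{-2}-\sigma_j+\nu_k$. Define
\[
\tilde z_{jk}(\tau)=\eps\int_0^Je^{i\nu_k(\tau'-\tau)}\varphi_{j,\tau}(\tau')\,d\tau',\qquad
\varphi_{j,\tau}=-f_j-\tfrac i2\tilde\alpha_j+i\mathbf 1_{[0,\tau]}\tilde\alpha_j.
\]
Then $i\partial_\tau\tilde z_{jk}=\nu_k\tilde z_{jk}-\eps\tilde\alpha_j$, which is the fourth equation in \eqref{ES} without the term $5B|z_{jk}|^2z_{jk}$. The functions $\eps e^{i\nu_k\tau}$ are orthonormal on $[0,\eps^{-2}]$. Hence, for all $\tau$,
\[
\sum_k|z_{jk}|^2\le\|\varphi_{j,\tau}\|_{L^2}^2\le C_1,\qquad|z_{jk}|\lesssim\eps.
\]
So the omitted term is $O(\eps^2)$ in $\ell^2_k$, uniformly in $Q$.

Next, $\eps\sum_{|k|\le Q}\tilde z_{jk}(\tau)$ is a partial Fourier sum, of period $\eps^{-2}$, of $\varphi_{j,\tau}$, evaluated at the point $\tau$ where this function jumps. The variation of $\varphi_{j,\tau}$ is bounded uniformly in $\tau$. By the Dirichlet--Jordan theorem, the sums are uniformly bounded and converge, as $Q\to\infty$, to the mean of the one-sided limits. That mean is $-f_j(\tau)$. Thus the error in \eqref{force} tends to zero in $L^1(0,J)$.

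\step{Conclusion.}
Taking first $\eps$ small and then $Q$ large, we make the total error in \eqref{ES} arbitrarily small in $L^1([0,J];\ell^2)$. The linear part of \eqref{ES} is Hermitian. The cubic part is Lipschitz on bounded subsets of $\ell^2$, and the approximate solution is bounded in $\ell^2$, both with constants independent of $\eps$ and $Q$. By Gronwall's inequality, the exact solution with the same initial values stays within distance $\frac18$ of it on $[0,J]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:transfer}]
Take $J>4L^2$. Lemmas \ref{LEM:coupler} and \ref{LEM:chain} give a network and a solution of \eqref{NS} such that
\[
x_J|v_{x_J}(J)|>\tfrac12,\qquad\sum_rr^2|v_r(0)|^2<C_1+4,
\]
and such that $v_r(0)\ne0$ only for $|r|<2J^{-1/2}<x_J/L$. The system \eqref{NS} depends continuously on the labels. We may therefore assume that they are as in Lemma \ref{LEM:generic}.

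Let $D$ be their common denominator. The scaling
\[
r\mapsto Dr,\qquad v\mapsto D^{-1}v,\qquad\tau\mapsto D^2\tau,\qquad\delta\mapsto D^{-2}\delta
\]
preserves \eqref{NS}, the quantities $|rv_r|$ and the ratios of labels, and it makes the labels integers. Extend $v$ to $S$ by oddness, and by zero elsewhere. By Lemma \ref{LEM:generic}, the extension solves \eqref{RS}. Indeed, no mode outside $S$ is forced, and each reaction appears six times in the first sum of \eqref{RS} and twice in the second. The proposition follows with $r_*=Dx_J$, $T=D^2J$ and $C_0^2=2(C_1+4)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Set $R_0=\|\phi\|_{H^1}+C_0+1$. Given $s>1$ and $K$, choose $L$ with $KC_0L^{1-s}<\frac14$, and let $v$, $T$ and $r_*$ be as in Proposition \ref{PROP:transfer}. For large $t$, let $N=\lceil\sqrt{t/T}\,\rceil$. Then $t/N^2\le T$, and $t/N^2\to T$ as $t\to\infty$.

Let $u$ be the solution given by Proposition \ref{PROP:approx}. By \eqref{app1},
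\[
\|u_0\|_{H^1}\le R_0,\qquad\|u_0\|_{H^s}\le\big(C_0+o(1)\big)\Big(\frac{Nr_*}L\Big)^{s-1}.
\]
By \eqref{app2}, for large $t$,
\[
\|u(t)\|_{H^s}\ge(Nr_*)^s|u_{Nr_*}(t)|\ge\tfrac12(Nr_*)^{s-1}.
\]
Therefore
\[
\|u(t)\|_{H^s}-K\|u_0\|_{H^s}\ge\frac14(Nr_*)^{s-1}\ge\frac14\Big(\frac{r_*^2\,t}T\Big)^{\frac12(s-1)},
\]
which is \eqref{lower}. \qed

\end{document}
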